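\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pid}{\mathfrak{p}}
\newcommand{\dpid}{\delta_{\mathfrak{p}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[An elementary bound for preperiodic points]{An elementary linear bound for preperiodic points of rational functions over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a rational function of degree $d\geq 2$ over a number field $K$, with good reduction outside a finite set $S$ of places that contains the archimedean ones. Canci, Troncoso and Vishkautsan bounded the number of its $K$-rational preperiodic points in terms of $|S|$ and $d$. Their bound is quadratic in $d$, and linear when there is a $K$-rational cycle of length at least two. We give a short proof of the bound $10^{15|S|}d$, which holds without any assumption on cycles and so implies both statements. The proof needs no theorem on unit equations. Its tools are Gauss's lemma, the pigeonhole principle and the product formula.
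\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the following result.

\begin{theorem}\label{thm:main}
Suppose that $\phi\colon\PP\to\PP$ has degree $d\geq 2$ and is defined over a number field $K$. If a finite set $S$ of places of $K$ contains the archimedean places and the places of bad reduction of $\phi$, then the number of $K$-rational preperiodic points of $\phi$ is at most
\[
10^{15|S|}\,d .
\]
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of Canci, Troncoso and Vishkautsan \cite[Theorem 1]{CTV}. Under the same hypotheses they obtain a bound $\alpha_1d^2+\beta_1d+\gamma_1$, and a bound $\alpha_2d+\beta_2$ if $\phi$ has a $K$-rational periodic point of period at least two. Their coefficients are effectively computable positive integers that depend only on $|S|$; the values given by our proof are listed in Section~\ref{sec:appendix}. Linear growth in $d$ cannot be improved: as noted in \cite{CV}, the polynomial $z+(z-1)\cdots(z-d)$ has good reduction at every prime and fixes $1,\dots,d$.

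Write $\phi^n$ for the $n$-th iterate of $\phi$. A point $P$ is \emph{periodic} if $\phi^n(P)=P$ for some $n\geq 1$, and \emph{preperiodic} if its orbit $\{\phi^n(P):n\geq 0\}$ is finite. The preperiodic points that are not periodic are the \emph{tail points}. Northcott \cite{N} showed that $\phi$ has only finitely many preperiodic points in $\PP(K)$, and Morton and Silverman \cite{MS94} conjectured that their number is bounded in terms of $d$ and $[K:\QQ]$ alone. See \cite{Z} for recent progress on the polynomials $z^d+c$ and for further references.

Bounds that are allowed to depend on $|S|$ have been pursued in two directions. The first minimizes the dependence on $|S|$ for fixed $d$. Here Benedetto \cite{B} obtained the order $|S|\log|S|$ for polynomials, and Yap \cite{Y} for rational functions; in this respect their results are much stronger than Theorem~\ref{thm:main}. The second direction, which is ours, minimizes the dependence on $d$. It includes the work of Canci and Paladino \cite{CP}, of Troncoso \cite{T}, and of Canci and Vishkautsan \cite{CV}, who bounded the number of \emph{periodic} points linearly in $d$.

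The proof in \cite{CTV} builds on these last three papers. It takes the bound for periodic points from \cite{CV}, and it counts tail points in four separate lemmas according to the short cycles that occur. Altogether it relies on the theorems of Evertse \cite{E}, of Beukers and Schlickewei \cite{BS}, and of Evertse, Schlickewei and Schmidt \cite{ESS} on unit equations in up to five variables, the last of which rests on the quantitative Subspace Theorem. It also passes to an extension of $K$ in order to deal with the class group.

None of this is needed below. We work with the single real number
\[
\Delta(P,Q)=\sum_{\pid\notin S}\dpid(P,Q)\log N\pid\ \geq 0
\]
attached to distinct points $P,Q\in\PP(K)$, where $\dpid$ is the $\pid$-adic logarithmic distance (see Section~\ref{sec:prelim}). Put $s=|S|$ and $B=10^{4s}$. We count tail points with the following two lemmas, in which no map appears.

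\begin{lemma}[Four-Point Inequality]\label{lem:four}
Let $Y,Z\subset\PP(K)$ be disjoint sets of $2B$ points each. Then there are distinct $P,P'\in Y$ and distinct $Q,Q'\in Z$ such that
\[
\Delta(P,P')+\Delta(Q,Q')<\Delta(P,Q)+\Delta(P',Q').
\]
\end{lemma}

\begin{lemma}[Many-Point Lemma]\label{lem:many}
Let $X\subset\PP(K)$ be a finite set with at least two points, and let $h$ be the largest value of $\Delta$ on pairs of distinct points of $X$. If $M$ is a positive integer such that
\[
\sum_{Q\in X\setminus\{P\}}\Delta(P,Q)\leq Mh\qquad\text{for every }P\in X,
\]
then $|X|<24s^2BM$.
\end{lemma}

Both come from one pigeonhole argument (Lemma~\ref{lem:sep}), which makes cross-ratios small at all places of $S$ at once and which also bounds the number of periodic points. The link between Lemma~\ref{lem:many} and dynamics is that a whole fibre of $\phi$ contributes at most $h$ to the sum, unless it contains $P$.

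Several ingredients have earlier sources. Combining the pigeonhole principle at the bad places with the product formula is the strategy of Benedetto \cite{B}, who applies it to filled Julia sets. Morton and Silverman \cite{MS95} used cross-ratios of periodic points to construct units. The choice of a smallest cluster in Lemma~\ref{lem:sep} is a standard device in computational geometry, see Har-Peled \cite{HP}, and discarding a few extreme points at each place in Lemma~\ref{lem:many} is in the spirit of Runge's method. The local facts of Section~\ref{sec:dyn} are known, and we include their proofs.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Throughout, $K$, $S$, $\phi$ and $d$ are as in Theorem~\ref{thm:main}, and:

$s=|S|\geq 1$ and $B=10^{4s}$;

$v_\pid$, $R_\pid$ and $N\pid$ are the normalized valuation, the valuation ring and the norm of a prime $\pid$ of $K$;

$|\cdot|_v$ is the absolute value at a place $v$ that extends a standard absolute value of $\QQ$, and $n_v=[K_v:\QQ_v]$;

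$\diam_v$ and $\dist_v$ are the diameter of a subset of $K$ and the distance between two subsets, measured with $|\cdot|_v$;

$\Per(\phi,K)$, $\Tail(\phi,K)$ and $\PrePer(\phi,K)$ are the sets of periodic, tail and preperiodic points of $\phi$ in $\PP(K)$.
\end{notation}

Coordinates $P=[x_P:y_P]$ are \emph{normalized at $\pid$} if $\min\{v_\pid(x_P),v_\pid(y_P)\}=0$. Write $[P,Q]=x_Py_Q-x_Qy_P$. The \emph{logarithmic distance} is $\dpid(P,Q)=v_\pid([P,Q])$, computed in normalized coordinates. It is symmetric and nonnegative, and $\dpid(P,P)=\infty$. For an integer $r\geq1$, the condition $\dpid(P,Q)\geq r$ says that $P$ and $Q$ have the same reduction modulo $\pid^r$, so it is an equivalence relation.

A map has \emph{good reduction} at $\pid$ if it can be written as $[F:G]$, where $F,G\in R_\pid[x,y]$ are forms of the same degree whose reductions have no common projective zero over the algebraic closure of the residue field. In that case $(F,G)$ sends normalized coordinates to normalized coordinates, and the iterates of the map also have good reduction at $\pid$.

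\begin{definition}
The \emph{cross-ratio} of four distinct points of $\PP(K)$ is
\[
\kappa=\kappa(P,P';Q,Q')=\frac{[P,P']\,[Q,Q']}{[P,Q]\,[P',Q']}\in K^*.
\]
\end{definition}

It does not depend on the homogeneous coordinates chosen. It is invariant under $\mathrm{PGL}_2(K)$ and under exchanging the pairs $(P,P')$ and $(Q,Q')$, and it satisfies
\begin{equation}\label{eq:oneminus}
1-\kappa=\frac{[P,Q']\,[P',Q]}{[P,Q]\,[P',Q']}.
\end{equation}
The product formula reads $\sum_{v\in S}n_v\log|\kappa|_v=\sum_{\pid\notin S}v_\pid(\kappa)\log N\pid$. Computing each $v_\pid(\kappa)$ in coordinates normalized at that prime, we get
\begin{equation}\label{eq:product}
\sum_{v\in S}n_v\log|\kappa|_v=\Delta(P,P')+\Delta(Q,Q')-\Delta(P,Q)-\Delta(P',Q').
\end{equation}
We will compute cross-ratios in whichever affine coordinate is convenient. Such a coordinate only relabels the points: $\Delta$ always keeps its original meaning.

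\begin{lemma}\label{lem:small}
Let $Y,Z\subset K$ be disjoint finite sets with $\diam_v(Y)\leq\varepsilon\dist_v(Y,Z)$, where $0<\varepsilon\leq1$. Let $\kappa=\kappa(y,y';z,z')$ with distinct $y,y'\in Y$ and distinct $z,z'\in Z$. Then $|\kappa|_v\leq\varepsilon$ if $v$ is finite, and $|\kappa|_v\leq3\varepsilon$ if $v$ is archimedean.
\end{lemma}

\begin{proof}
The numbers $\lambda=(y-y')/(y-z)$ and $\mu=(y-y')/(y'-z')$ have absolute value at most $\varepsilon$. Writing $z-z'=(y'-z')-(y-z)+(y-y')$ shows that $\kappa=\lambda-\mu+\lambda\mu$.
\end{proof}

\section{The logarithmic distance along orbits}\label{sec:dyn}

Good reduction is used only through the next lemma, a form of the functoriality of local heights.

\begin{lemma}\label{lem:fibre}
Let $\psi$ be an iterate of $\phi$, and let $P_1,\dots,P_m\in\PP(K)$ be distinct points with the same image $W$ under $\psi$. If $Q\in\PP(K)$ and $\psi(Q)\neq W$, then
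\[
\sum_{i=1}^m\dpid(Q,P_i)\leq\dpid(\psi(Q),W)\qquad\text{for all }\pid\notin S.
\]
Hence the same inequality holds for $\Delta$.
\end{lemma}

\begin{proof}
Normalize all points at $\pid$, and write $\psi=[F:G]$ as in the definition of good reduction. The form $y_WF-x_WG$ vanishes at every $P_i$. By Gauss's lemma it is divisible in $R_\pid[x,y]$ by the primitive form $\prod_i(y_{P_i}x-x_{P_i}y)$. Evaluate at $(x_Q,y_Q)$ and take valuations.
\end{proof}

The case $m=1$ gives the inequality of \cite[Proposition 5.2]{MS95}, which is trivial when $\phi(P)=\phi(Q)$:
\begin{equation}\label{eq:monotone}
\dpid(P,Q)\leq\dpid(\phi(P),\phi(Q))\qquad(\pid\notin S).
\end{equation}
The three parts of the next lemma appear in \cite[\S2]{CV}, \cite[Corollary 2.23]{T} and \cite[Lemma 4.1]{CP}, respectively.

\begin{lemma}\label{lem:orbits}
Let $\pid\notin S$.
\begin{enumerate}
\item[(a)] If $P,Q\in\Per(\phi,K)$, then $\dpid(\phi(P),\phi(Q))=\dpid(P,Q)$.
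\end{enumerate}
Next, let the orbit of $T\in\Tail(\phi,K)$ end in a cycle of length $n$. Put $T_i=\phi^{ni}(T)$, and let $A$ be the periodic point that equals $T_i$ for all large $i$.
\begin{enumerate}
\item[(b)] If $P\in\Per(\phi,K)$ and $P\neq A$, then $\dpid(P,T)=0$.
\item[(c)] If $0\leq i<j$, then $\dpid(T_i,T_j)=\dpid(T_i,A)\leq\dpid(T_j,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence $\dpid(\phi^i(P),\phi^i(Q))$ is periodic, and nondecreasing by \eqref{eq:monotone}. So it is constant.

(b) Some iterate of $\phi$ fixes $P$ and sends both $T$ and $A$ to $A$. Lemma~\ref{lem:fibre} gives $\dpid(P,T)+\dpid(P,A)\leq\dpid(P,A)$.

(c) Fix $r\geq1$ and write $P\sim Q$ for $\dpid(P,Q)\geq r$. By \eqref{eq:monotone}, the map $\phi^{n(j-i)}$ preserves this equivalence relation. If $T_i\sim T_j$, then $T_i\sim T_j\sim T_{2j-i}\sim\dots\sim A$. Conversely, if $T_i\sim A$, then $T_j\sim A$, and so $T_i\sim T_j$. As $r$ is arbitrary, (c) follows.
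\end{proof}

\section{The four-point and many-point lemmas}

\begin{definition}
Two disjoint sets $Y,Z\subset\PP(K)$ are \emph{separated at $v$} if, for all distinct $P,P'\in Y$ and all distinct $Q,Q'\in Z$,
\[
|\kappa(P,P';Q,Q')|_v\leq
\begin{cases}
1&\text{if $v$ is finite,}\\
1/7&\text{if $v$ is archimedean.}
\end{cases}
\]
They are \emph{separated} if they are separated at every $v\in S$.
\end{definition}

This condition is symmetric in $Y$ and $Z$, and it passes to subsets.

\begin{lemma}[Separation Lemma]\label{lem:sep}
Let $k\geq2$ be an integer, and let $Y,Z\subset\PP(K)$ be disjoint sets of $Bk$ points each. Then there are separated subsets $Y'\subset Y$ and $Z'\subset Z$ of $k$ points each.
\end{lemma}

\begin{proof}
We treat the $s$ places one after another. It is therefore enough to show, for every $k\geq2$, that disjoint sets $Y,Z$ of $10^4k$ points contain subsets of $k$ points that are separated at one given place $v$.

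Choose a coordinate in which $Y\cup Z\subset K$. Among all $k$-element subsets of $Y$ and all $k$-element subsets of $Z$, let $W$ have the least diameter $r>0$. A set in which all distances are less than $r$ then contains fewer than $k$ points of $Y$ and fewer than $k$ points of $Z$.

\textbf{Case 1: $v$ is archimedean.} View $K$ inside $\mathbb{C}$ through $v$, and assume by symmetry that $W\subset Y$. The points at distance less than $21r$ from $W$ lie in a square of side $44r$. Cut it into $88^2=7744$ squares of side $r/2$. Each contains fewer than $k$ points of $Z$, so there are $k$ points of $Z$ at distance at least $21r$ from $W$. Apply Lemma~\ref{lem:small} to $W$ and these points, with $\varepsilon=1/21$.

\textbf{Case 2: $v$ is finite.} The closed disc of radius $r$ that contains $W$ is a disjoint union of open discs of radius $r$. Collect these open discs one at a time, and stop as soon as their union $U$ contains at least $k$ points of one of the two sets, say $Y$. Then $U$ contains fewer than $2k$ points of $Z$. Moreover $\diam_v(U)\leq r$, and every point outside $U$ has distance at least $r$ from $U$. Apply Lemma~\ref{lem:small} to $k$ points of $Y\cap U$ and $k$ points of $Z\setminus U$, with $\varepsilon=1$.
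\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Take separated subsets $\{P,P'\}\subset Y$ and $\{Q,Q'\}\subset Z$. Since $S$ contains an archimedean place, the left side of \eqref{eq:product} is negative.
\end{proof}

The idea of the next proof is as follows. A pair with $\Delta=h$ forces the other points to spread out at some place of $S$. This produces very small cross-ratios at that place, and hence too many large values of $\Delta$.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Put $\eta=h/(7s)$ and $k=8sM$, and suppose that $|X|\geq 24s^2BM=3sBk$. By hypothesis, for each $P\in X$ fewer than $7sM$ other points $Q\in X$ have $\Delta(P,Q)>\eta$. Hence:
\begin{equation}\label{eq:choice}
\text{among any $k$ points of $X\setminus\{P\}$, at least two points $Q$ have $\Delta(P,Q)\leq\eta$.}
\end{equation}

Choose a coordinate in which a pair of points of $X$ with $\Delta=h$ becomes $0,\infty$. For each $v\in S$, list $X\setminus\{0,\infty\}$ in order of nondecreasing $|\cdot|_v$. Let $Y_v$ consist of the first $Bk$ points and $Z_v$ of the last $Bk$ points. At least $sBk-2\geq k$ points of $X\setminus\{0,\infty\}$ lie in none of these $2s$ sets. By \eqref{eq:choice} we can choose $a\neq b$ among them with $\Delta(a,0)\leq\eta$ and $\Delta(b,\infty)\leq\eta$. Put $t_v=|1-b/a|_v$. Since $\kappa(a,b;0,\infty)=1-b/a$, formula \eqref{eq:product} gives
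\begin{equation}\label{eq:lower}
\sum_{v\in S}n_v\log t_v\geq h-2\eta=(7s-2)\eta.
\end{equation}

Now fix $v\in S$, and take separated subsets of $Y_v$ and $Z_v$ with $k$ points each. Choose $P\neq P'$ in the first. By \eqref{eq:choice} there are $Q\neq Q'$ in the second with $\Delta(P,Q)\leq\eta$ and $\Delta(P',Q')\leq\eta$. For $\kappa=\kappa(P,P';Q,Q')$, the right side of \eqref{eq:product} is at least $-2\eta$. On the left side no term is positive, and the archimedean terms are negative. Therefore
\begin{equation}\label{eq:kappa}
\eta>0\qquad\text{and}\qquad n_v\log|\kappa|_v\geq-2\eta.
\end{equation}

We claim that $t_v|\kappa|_v^2\leq1$. Note that $|y|_v\leq|a|_v$ for $y\in Y_v$, and $|z|_v\geq|b|_v$ for $z\in Z_v$.
\begin{itemize}
\item Let $v$ be finite. If $t_v\leq1$, the claim follows from separation. Otherwise $|b|_v=t_v|a|_v>|a|_v$, so $\diam_v(Y_v)\leq|a|_v$ and $\dist_v(Y_v,Z_v)\geq t_v|a|_v$. Lemma~\ref{lem:small} gives $|\kappa|_v\leq1/t_v$, and the claim follows.
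\item Let $v$ be archimedean. If $t_v\leq49$, the claim follows from separation. Otherwise we use $\diam_v(Y_v)\leq2|a|_v$ and $\dist_v(Y_v,Z_v)\geq|b|_v-|a|_v\geq(t_v-2)|a|_v$. Lemma~\ref{lem:small} gives $|\kappa|_v\leq6/(t_v-2)\leq7/t_v$, and the claim follows.
\end{itemize}
The claim and \eqref{eq:kappa} give $n_v\log t_v\leq4\eta$ for every $v\in S$. By \eqref{eq:lower} we get $(7s-2)\eta\leq4s\eta$, which is impossible because $\eta>0$ and $s\geq1$.
\end{proof}

\section{Bounds on periodic points and tail points}

Three lemmas precede the proof of Theorem~\ref{thm:main}. The first recovers a linear bound for periodic points, as in \cite[Corollary 1]{CV}.

\begin{lemma}\label{lem:per}
We have $|\Per(\phi,K)|<2B^2d$.
\end{lemma}

\begin{proof}
Otherwise there are two disjoint sets of $B^2d$ periodic points. Recall that $\phi$ is injective on periodic points. Apply Lemma~\ref{lem:sep} with $k=Bd$, and then apply it with $k=d$ to the images of the two resulting sets. We obtain separated sets $Y,Z\subset\Per(\phi,K)$ of $d$ points each, such that $\phi(Y),\phi(Z)$ are separated too.

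For distinct $P,P'\in Y$ and distinct $Q,Q'\in Z$, put
\[
\kappa=\kappa(P,P';Q,Q'),\qquad \kappa'=\kappa(\phi(P),\phi(P');\phi(Q),\phi(Q')),\qquad u=\frac{1-\kappa'}{1-\kappa}.
\]
By \eqref{eq:oneminus} and Lemma~\ref{lem:orbits}(a), $u$ is a unit at every $\pid\notin S$. At a finite $v\in S$, separation gives $|1-\kappa|_v\leq1$. Exchanging $Q$ and $Q'$ inverts $1-\kappa$ by \eqref{eq:oneminus}, so in fact $|1-\kappa|_v=1$. The same holds for $\kappa'$. Thus $u$ is an algebraic integer. At every archimedean $v$,
\[
|u-1|_v=\frac{|\kappa-\kappa'|_v}{|1-\kappa|_v}\leq\frac{2/7}{6/7}<1.
\]
Hence $u=1$, that is, $\kappa=\kappa'$.

Fix $P',Q,Q'$, and let $\sigma\in\mathrm{PGL}_2(K)$ agree with $\phi$ at these three points. Since $\sigma$ preserves cross-ratios, and a point is determined by its cross-ratio with three given points, $\phi(P)=\sigma(P)$ for all $P\in Y$. So $\sigma^{-1}\circ\phi$ fixes the $d+2$ points of $Y\cup\{Q,Q'\}$. But a map of degree $d\geq2$ has at most $d+1$ fixed points.
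\end{proof}

The next two lemmas are elementary substitutes for results proved with unit equations by Troncoso \cite{T} and by Canci \cite{C}, respectively. They are weaker than those results, but they suffice here.

\begin{lemma}\label{lem:fewtails}
If $|\Per(\phi,K)|\geq4B$, then $|\Tail(\phi,K)|<2B$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a set of $2B$ tail points. By Lemma~\ref{lem:orbits}(b), each of them has nonzero $\Delta$ with at most one periodic point. So there is a set $Z$ of $2B$ periodic points such that $\Delta$ vanishes on $Y\times Z$. Since $\Delta\geq0$, this contradicts Lemma~\ref{lem:four}.
\end{proof}

\begin{lemma}\label{lem:length}
If the orbit of $T\in\Tail(\phi,K)$ ends in a cycle of length $n$, then $\phi^{4Bn}(T)$ is periodic.
\end{lemma}

\begin{proof}
Otherwise the points $T_i=\phi^{ni}(T)$, $0\leq i<4B$, are tail points, and hence are distinct. By Lemma~\ref{lem:orbits}(c), the numbers $h_i=\Delta(T_i,A)$ are nondecreasing in $i$, and $\Delta(T_i,T_j)=h_{\min(i,j)}$ for $i\neq j$. So for distinct $i,i'<2B$ and distinct $j,j'\geq2B$ we have
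\[
\Delta(T_i,T_{i'})+\Delta(T_j,T_{j'})\geq h_{\min(i,i')}+h_{\max(i,i')}=\Delta(T_i,T_j)+\Delta(T_{i'},T_{j'}).
\]
This contradicts Lemma~\ref{lem:four} for the first $2B$ and the last $2B$ of the points $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\PrePer(\phi,K)$. If $|\Per(\phi,K)|\geq4B$, then Lemmas~\ref{lem:per} and~\ref{lem:fewtails} give $|X|<2B^2d+2B\leq10^{15s}d$.

Assume now that $|\Per(\phi,K)|<4B$, and put $L=16B^2$. Every cycle in $X$ has length less than $4B$, so $\phi^L(X)\subset\Per(\phi,K)$ by Lemma~\ref{lem:length}. In particular $X$ is finite. We may assume that $|X|\geq2$. Let $h$ be the largest value of $\Delta$ on pairs of distinct points of $X$. Fix $P\in X$ and put
\[
\Sigma_j=\sum_{Q\in\phi^j(X)\setminus\{\phi^j(P)\}}\Delta(\phi^j(P),Q)\qquad(0\leq j\leq L).
\]
For $j<L$, group the terms of $\Sigma_j$ according to the point $W=\phi(Q)\in\phi^{j+1}(X)$. The group with $W=\phi^{j+1}(P)$ has at most $d-1$ terms, each at most $h$. By Lemma~\ref{lem:fibre}, the group of any other $W$ contributes at most $\Delta(\phi^{j+1}(P),W)$. Hence
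\[
\Sigma_j\leq(d-1)h+\Sigma_{j+1}.
\]
Also $\Sigma_L\leq4Bh\leq Lh$. It follows that $\Sigma_0\leq Ldh$ for every $P\in X$. Lemma~\ref{lem:many}, with $M=Ld$, now gives
\[
|X|<24s^2BLd=384\,s^2\,10^{12s}\,d\leq10^{15s}d.\qedhere
\]
\end{proof}

\section{Appendix}\label{sec:appendix}

We collect the explicit bounds, which we have not tried to optimize:
\[
|\Per(\phi,K)|<2\cdot10^{8|S|}\,d,\qquad |\PrePer(\phi,K)|<384\,|S|^2\,10^{12|S|}\,d\leq10^{15|S|}\,d.
\]
In particular, both assertions of \cite[Theorem 1]{CTV} hold with
\[
\alpha_1=\gamma_1=\beta_2=1,\qquad \beta_1=\alpha_2=10^{15|S|},
\]
and the second holds without the hypothesis on periods. For comparison, the explicit bounds given in \cite{CTV} both exceed $\exp\bigl(30^{15}(5|S|-4)\bigr)$.

\begin{thebibliography}{MS95}

\bibitem[B]{B} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

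\bibitem[BS]{BS} F. Beukers and H. P. Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem[C]{C} J. K. Canci, \emph{Finite orbits for rational functions}, Indag. Math. \textbf{18} (2007), 203--214.

\bibitem[CP]{CP} J. K. Canci and L. Paladino, \emph{Preperiodic points for rational functions defined over a global field in terms of good reduction}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5141--5158.

\bibitem[CTV]{CTV} J. K. Canci, S. Troncoso and S. Vishkautsan, \emph{Scarcity of finite orbits for rational functions over a number field}, arXiv:1711.04649.

\bibitem[CV]{CV} J. K. Canci and S. Vishkautsan, \emph{Scarcity of cycles for rational functions over a number field}, Trans. Amer. Math. Soc. \textbf{371} (2019), 335--356.

\bibitem[E]{E} J.-H. Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. \textbf{75} (1984), 561--584.

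\bibitem[ESS]{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. \textbf{155} (2002), 807--836.

\bibitem[HP]{HP} S. Har-Peled, \emph{A simple proof of the existence of a planar separator}, arXiv:1105.0103.

\bibitem[MS94]{MS94} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem[MS95]{MS95} P. Morton and J. H. Silverman, \emph{Periodic points, multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem[N]{N} D. G. Northcott, \emph{Periodic points on an algebraic variety}, Ann. of Math. \textbf{51} (1950), 167--177.

\bibitem[T]{T} S. Troncoso, \emph{Bounds for preperiodic points for maps with good reduction}, J. Number Theory \textbf{181} (2017), 51--72.

\bibitem[Y]{Y} J. W. Yap, \emph{On the number of small points for rational maps}, preprint.

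\bibitem[Z]{Z} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

\end{thebibliography}

\end{document}
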